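\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{The Turaev--Walker formula for degenerate braidings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Turaev--Viro invariant of any unitary ribbon fusion category is a sum of squared moduli of Reshetikhin--Turaev invariants. This answers a question of Kawahigashi. When the transparent objects form $\Rep(G)$, there is one term for each flat $G$-bundle, even if the category has no minimal modular extension.
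\end{abstract}
\maketitle

\section*{Introduction}

Let $\C$ be a unitary ribbon fusion category and $M$ a closed connected oriented 3-manifold. If $\C$ is modular, a theorem of Turaev and Walker \cite{Tu} relates the state sum invariant to the surgery invariant: $\TV_\C(M)=|\tau_\C(M)|^2$. If the braiding is degenerate, the left side still makes sense, and it equals $\tau_{Z(\C)}(M)$ by the theorem of Balsam \cite{Ba} and Turaev--Virelizier \cite{TV1}. But the center $Z(\C)$ no longer factors as $\C\boxtimes\C^{\mathrm{rev}}$, and this expression does not even reveal the sign of the invariant. In \cite[\S9]{Oh}, Kawahigashi asked whether the state sum still has a description like the Turaev--Walker formula. The same list asks how the invariants of $\C$ are related to those of its modularization.

We answer both questions. Embed $\C$ in any unitary modular category $\B$, which is always possible, and let $\A$ be its centralizer. If $\Theta$ is a spine of one side of a genus $g$ Heegaard splitting of $M$, then
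\[
\TV_\C(M)=(\dim\A)^{1-g}\sum_{X,v} d_X\,\bigl|\tau_\B(M,\Theta_{X,v})\bigr|^2,
\]
where the sum is over the colorings of $\Theta$ by $\A$ (Theorem \ref{t:squares}). In particular $\TV_\C(M)\ge0$. If the transparent objects of $\C$ form $\Rep(G)$, so that $\C$ has a modularization $\D$, we obtain the intrinsic formula
\[
\TV_\C(M)=\frac1{|G|}\sum_{\ph\in\Hom(\pi_1M,G)}|\tau(M,\ph)|^2
\]
(Theorem \ref{t:bundles}). Each $\tau(M,\ph)$ is a Reshetikhin--Turaev invariant of $M$ with a colored graph inside, and the trivial homomorphism contributes $|\tau_\D(M)|^2$.

The closest earlier result is due to Sato \cite{Sa}, who found a surgery formula for $\tau_{Z(\C)}$ under the assumption that $\C$ has a minimal modular extension. Such an extension need not exist \cite{GV}. The first formula avoids the assumption by allowing $\B$ to be arbitrary. For the second, we show that the obstruction to an extension, a class in $H^4(G,\mathbb C^\times)$, always dies on a finite quotient of $\pi_1M$.

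Our use of Kirby colors on a Heegaard diagram follows Roberts \cite{Ro1}, who also treated spin and cohomological refinements for $SU(2)$ \cite{Ro2}. For modular categories with inserted graphs, see \cite{BFG}. Positivity is what one expects from Walker's four-dimensional picture of the state sum \cite{Wa}, and the splitting of a state sum according to bundles is in the spirit of \cite{TV2}.

Section 1 fixes notation and lists the results we quote. Section 2 expresses the state sum as the squared length of a vector. Section 3 derives the first formula and some consequences, among them the non-negativity of all indicators of a quasitriangular semisimple Hopf algebra. Section 4 proves the second formula, using two lemmas whose proofs are placed in the appendix.

\section{Preliminaries}

All categories are fusion categories over $\mathbb C$. Except in Corollary \ref{c:hopf}, they are unitary and carry the spherical structure with positive dimensions $d_X$. We write
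\[
\dim\C=\sum_{X\in\Irr\C}d_X^2,\qquad \Omega_\C=\sum_{X\in\Irr\C}d_XX .
\]
For a modular category $\B$ put $\Delta=\sqrt{\dim\B}$. The invariants are normalized by $\TV_\C(S^3)=1/\dim\C$ and $\tau_\B(S^3)=1/\Delta$.

A \emph{modular extension} of a ribbon category $\C$ is a modular category $\B$ containing $\C$ as a full ribbon subcategory. The center $Z(\C)$ is always one \cite{Mu2,G1}. We denote by $\A$ the centralizer of $\C$ in $\B$. The extension is \emph{minimal} if $\A$ is the subcategory of transparent objects of $\C$.

\begin{lemma}[\cite{Mu1}]\label{l:kill}
We have $\dim\A\,\dim\C=\dim\B$. A $0$-framed meridian colored by $\Omega_\C$ around a strand colored by $X\in\Irr\B$ acts by $\dim\C$ if $X\in\A$, and by $0$ otherwise.
\end{lemma}

Let $H$ be a handlebody of genus $g$, with discs $b_1,\dots,b_g$ that cut it into a ball. Let $\Ga\subset H$ be a colored ribbon graph transverse to the discs, and let $W_j$ be the tensor product of the colors crossing $b_j$, dualized according to orientation. Cut along $b_j$ and close the two sides with coupons $\sum v\otimes v^*$. Here $v$ and $v^*$ run over bases of $\Hom(\one,W_j)$ and $\Hom(W_j,\one)$ that are dual under composition. We write $\la\Ga\ra_H$ for the evaluation of the resulting graph in the ball. This number is unchanged if the category is enlarged to one containing it as a full subcategory.

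Throughout the paper we fix a Heegaard splitting $M=H\cup\overline{H'}$ of genus $g$, with $\partial H=\partial H'=\Sigma$, and put $\pi=\pi_1M$. Let $\alpha_1,\dots,\alpha_g\subset\Sigma$ bound a complete system of discs in $H'$. Let $\alpha_\C$ be the link formed by these curves, with the surface framing and with every component colored by $\Omega_\C$. We regard it as lying in a collar of $\Sigma$. The following form of the state sum holds for every spherical fusion category.

\begin{theorem}[\cite{CGPT}]\label{t:heegaard}
$\TV_\C(M)=\la\alpha_\C\ra_H/\dim\C$.
\end{theorem}

We use the following properties of the unitary TQFT of $\B$ \cite[Chapter IV]{Tu}.
\begin{enumerate}
\item[(Z1)] A $\B$-colored graph $\Ga\subset H$ gives a vector $[H,\Ga]$ in a Hilbert space $V(\Sigma)$, and likewise for $H'$. These vectors satisfy the skein relations of $\B$. A colored link in $\Sigma\times I$ acts on $V(\Sigma)$ by insertion into the collar, and reversing its orientation gives the adjoint operator.
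\item[(Z2)] We have $\la[H,\Ga],[H',\Ga']\ra=\kappa\,\tau_\B(M,\Ga\sqcup\Ga'^\dagger)$. Here $\dagger$ denotes the mirror image with adjoint coupons, and $\kappa$ is a phase that does not depend on the graphs. For two graphs in $H$ the same formula holds with $M$ replaced by the double $H\cup\overline H$ and with $\kappa=1$.
\item[(Z3)] Let $\Theta\subset H'$ be a spine with one coupon and $g$ bands, the $j$th band crossing the disc of $\alpha_j$ once and missing the other discs. Color the bands by $X=(X_1,\dots,X_g)\in(\Irr\B)^g$. Color the coupon by an element $v$ of an orthonormal basis of $\Hom(\one,\bigotimes_jX_j\otimes X_j^*)$. With $d_X=\prod_jd_{X_j}$, the vectors
\[
e_{X,v}=(d_X\Delta^{1-g})^{1/2}\,[H',\Theta_{X,v}]
\]
form an orthonormal basis of $V(\Sigma)$.
\end{enumerate}

Finally we recall two facts about equivariantization.

\begin{theorem}\label{t:gauge}
\begin{enumerate}
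\item Suppose that every transparent object of $\C$ has trivial twist. Then these objects form $\Rep(G)$ for a finite group $G$, and $\C\simeq\D^G$ for a braided action of $G$ on a modular category $\D$, the \emph{modularization} of $\C$. Conversely, for any braided action of a finite group $Q$ on a modular category $\D$, the transparent objects of $\D^Q$ form $\Rep(Q)$, and $\dim\D^Q=|Q|\dim\D$ \cite{Br,DGNO}.
\item Such an action determines a class $o\in H^4(Q,\mathbb C^\times)$, natural under pull-back of the action. If $o=0$, then $\D^Q$ has a minimal modular extension \cite{ENO2,CGPW}.
\end{enumerate}
\end{theorem}

The extension in (2) is unitary. It is an equivariantization of a graded extension of $\D$, and these constructions preserve unitarity \cite{GHR,CGPW,Re}.

\section{Handlebodies}

In this section $\B$ is any modular extension of $\C$. We first compare the evaluation $\la\ \ra_H$ with the surgery invariant.

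\begin{lemma}\label{l:double}
For a $\B$-colored graph $\Ga\subset H$,
\[
\tau_\B(H\cup\overline H,\Ga)=\Delta^{g-1}\la\Ga\ra_H .
\]
\end{lemma}
\begin{proof}
Embed $H$ in $S^3$ in the standard way. The double is obtained by $0$-surgery on the unlink formed by the circles $\partial b_j$, pushed off $H$. Its linking matrix is zero. So the left side is $\Delta^{-g-1}$ times the evaluation of $\Ga$ together with this unlink, colored by $\Omega_\B$.

Apply Lemma \ref{l:kill} with $\C=\B$. The $j$th circle acts as $\Delta^2$ times the projection of $W_j$ onto its trivial isotypic part, and this projection is $\sum v\circ v^*$. The evaluation is therefore $\Delta^{2g}\la\Ga\ra_H$.
\end{proof}

Let $P$ be the orthogonal projection of $V(\Sigma)$ onto the span of the vectors $e_{X,v}$ with $X\in(\Irr\A)^g$.

\begin{lemma}\label{l:proj}
The link $\alpha_\C$ acts on $V(\Sigma)$ as $(\dim\C)^gP$.
\end{lemma}
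\begin{proof}
Inside $H'$, the curve $\alpha_j$ is a $0$-framed meridian of the $j$th band of $\Theta$. Apply Lemma \ref{l:kill} to each band.
\end{proof}

Put $h=[H,\emptyset]$.

\begin{lemma}\label{l:norm}
$\TV_\C(M)=(\dim\C/\Delta)^{g-1}\,\|Ph\|^2$.
\end{lemma}
\begin{proof}
Since $P$ is an orthogonal projection, Lemma \ref{l:proj}, (Z2) and Lemma \ref{l:double} give
\[
(\dim\C)^g\|Ph\|^2=\la[H,\alpha_\C],h\ra=\tau_\B(H\cup\overline H,\alpha_\C)=\Delta^{g-1}\la\alpha_\C\ra_H .
\]
The last evaluation may be computed in $\C$. By Theorem \ref{t:heegaard} it equals $\dim\C\cdot\TV_\C(M)$.
\end{proof}

\section{Sums of squares}

We can now prove the first formula. For $\B=\C$ it has a single term and is the Turaev--Walker theorem.

\begin{theorem}\label{t:squares}
Let $\C$ be a unitary ribbon fusion category, $\B$ any unitary modular extension of $\C$, and $\A$ the centralizer of $\C$ in $\B$. Then
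\[
\TV_\C(M)=(\dim\A)^{1-g}\sum_{X\in(\Irr\A)^g}\ \sum_v d_X\,\bigl|\tau_\B(M,\Theta_{X,v})\bigr|^2 .
\]
\end{theorem}
\begin{proof}
By (Z2) and (Z3),
\[
\|Ph\|^2=\sum_{X,v}|\la h,e_{X,v}\ra|^2=\Delta^{1-g}\sum_{X,v}d_X\,\bigl|\tau_\B(M,\Theta^\dagger_{X,v})\bigr|^2,
\]
with $X\in(\Irr\A)^g$. The graphs $\Theta_{X,v}^\dagger$ are the orthonormal $\A$-colorings of the spine of $\overline{H'}\subset M$, and these are the graphs meant in the statement. Substitute in Lemma \ref{l:norm} and use $\Delta^2=\dim\A\,\dim\C$.
\end{proof}

\begin{corollary}\label{c:mono}
If $\C$ is a unitary ribbon fusion category and $\C_0\subset\C$ is a fusion subcategory, then
\[
0\le\TV_\C(M)\le\Bigl(\frac{\dim\C}{\dim\C_0}\Bigr)^{g-1}\TV_{\C_0}(M).
\]
In particular, $\TV_\C(M)$ vanishes whenever $\TV_{\C_0}(M)$ does.
\end{corollary}
\begin{proof}
Use $\B=Z(\C)$ for both categories. The centralizer of $\C_0$ contains that of $\C$, so the projections satisfy $P_\C\le P_{\C_0}$. Now apply Lemma \ref{l:norm} to each.
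\end{proof}

If $\A$ is pointed, the Heegaard splitting drops out of the formula.

\begin{corollary}\label{c:pointed}
Suppose that the simple objects of $\A$ form a group $K$. Represent each class $\gamma\in H_1(M;K)$ by an $\A$-colored link $L_\gamma$ whose components are the cores of the handles of $H'$. Then $|\tau_\B(M,L_\gamma)|$ does not depend on the choice of colors representing $\gamma$, and
\[
\TV_\C(M)=\frac{|K|}{|H_1(M;K)|}\sum_{\gamma\in H_1(M;K)}|\tau_\B(M,L_\gamma)|^2 .
\]
\end{corollary}
\begin{proof}
For each $X\in K^g=H_1(H';K)$ there is one vector $e_X=e_{X,v}$, and $d_X=1$. Up to a phase, $\Theta_{X,v}$ is the link of cores colored by $X$.

The kernel of $H_1(H';K)\to H_1(M;K)$ is generated by the classes $k[\partial b_j]$ with $k\in K$. The curve $\partial b_j$ colored by $k$ acts on $V(\Sigma)$ by a unitary operator, since $k$ is invertible. This operator fixes $h$, because the curve bounds a disc in $H$. It carries the line of $e_X$ to the line of $e_{X+k[\partial b_j]}$. Hence $|\la h,e_X\ra|$ depends only on the image of $X$ in $H_1(M;K)$. Collect the equal terms in Theorem \ref{t:squares}.
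\end{proof}

This applies with $K=\mathbb Z/2$ to every unitary super-modular category. Indeed, such a category has a minimal extension \cite{JR}, which is unitary because it is a $\mathbb Z/2$-graded extension.

In genus one, unitarity is not needed. Write $\nu_n(\C)=\sum_Xd_X\nu_n(X)$, where $\nu_n(X)$ is the $n$th Frobenius--Schur indicator. This number was known to be non-negative when $\C$ is modular \cite{KMN,Sh}, and real when $\C$ is braided \cite{Sh}. For Hopf algebras without a braiding it can be negative \cite{KMN}.

\begin{corollary}\label{c:hopf}
Let $\C$ be any ribbon fusion category over $\mathbb C$, unitary or not. Then $\TV_\C(M)\ge0$ for every lens space $M$, and $\nu_n(\C)\ge0$ for all $n\ge1$. In particular, for a quasitriangular semisimple complex Hopf algebra, all indicators of the regular representation are non-negative, and so is the trace of the antipode.
\end{corollary}
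\begin{proof}
Take $\B=Z(\C)$ and $g=1$. The colored cores of $H$ and of $H'$ give two bases of $V(\Sigma)$. Up to a scalar, the change of basis is a word $U$ in the normalized $S$- and $T$-matrices. These matrices are unitary for every modular category \cite{ENO1}.

Lemma \ref{l:kill} does not require unitarity. So in the basis given by $H$, the link $\alpha_\C$ acts by $\dim\C\cdot UP_0U^{-1}$, where $P_0$ is the coordinate projection onto $\Irr\A$. Moreover $\la\Ga\ra_H$ is the coefficient of the empty graph in $[H,\Ga]$. Theorem \ref{t:heegaard} gives
\[
\TV_\C(M)=(UP_0U^{-1})_{\one\one}=\sum_{X\in\Irr\A}|U_{\one X}|^2\ge0 .
\]
By \cite[\S3]{Sh}, $\nu_n(\C)=\dim\C\cdot\tau_{Z(\C)}(L(n,1))$. By \cite{Ba,TV1} this equals $\dim\C\cdot\TV_\C(L(n,1))$, and $\dim\C>0$. For a Hopf algebra, $\nu_n$ of its representation category is the indicator of the regular representation, and $\nu_2$ is the trace of the antipode \cite{KMN}.
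\end{proof}

\section{Bundles}

Let a finite group $Q$ act on a modular category $\D$. Until Lemma \ref{l:good} we put $\C=\D^Q$.

A graph $\Ga$ colored by $\Rep(Q)$ in a 3-manifold $N$ has a \emph{Wilson function} $W_\Ga$ on $\Hom(\pi_1N,Q)$. It is obtained by contracting the coupons using the holonomy of the flat bundle. It is invariant under conjugation, multiplicative under disjoint union, and replaced by its complex conjugate under $\dagger$.

Since $\Rep(Q)$ is symmetric with trivial twist, such graphs may be moved by homotopies. They may also pass through $\C$-colored strands. Every such graph in $H$ is thus a linear combination of colorings of a spine. By the Peter--Weyl theorem, the Wilson functions of these colorings form a basis of the conjugation-invariant functions on $\Hom(\pi_1H,Q)=Q^g$. So each invariant function $f$ is the Wilson function of a combination of graphs $\Ga_f$, unique modulo skein relations. Averaging over $Q$ projects a representation onto its invariants, and therefore
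\begin{equation}\label{e:wilson}
\la\Ga_f\ra_H=|Q|^{-g}\sum_{x\in Q^g}f(x).
\end{equation}
The same holds for $H'$. We regard $\Hom(\pi,Q)$ as a subset of $\Hom(\pi_1H,Q)$.

\begin{lemma}\label{l:twisted}
There is a conjugation-invariant function $t_Q$ on $\Hom(\pi,Q)$ such that for all $f$
\[
\la\alpha_\C\sqcup\Ga_f\ra_H=\dim\D\sum_{\psi\in\Hom(\pi,Q)}f(\psi)\,t_Q(\psi).
\]
If the action of $Q$ is pulled back along a homomorphism $q\colon Q\to G$, then $t_Q(\psi)=t_G(q\circ\psi)$.
\end{lemma}
\begin{proof}
See Section \ref{s:appendix}.
\end{proof}

Assume for the moment that $\C$ has a minimal modular extension $\B$. Then $\A=\Rep(Q)$ and $\Delta=|Q|\sqrt{\dim\D}$. For $\psi\in Q^g$, let $\delta_\psi$ be the indicator function of its conjugacy class, and let $s(\psi)$ be the order of the centralizer of its image. For $\psi\in\Hom(\pi,Q)$ define
\begin{equation}\label{e:tau}
\tau(M,\psi)=s(\psi)\,\tau_\B(M,\Ga_{\delta_\psi}).
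\end{equation}

\begin{lemma}\label{l:term}
The number $\tau(M,\psi)$ does not depend on the Heegaard splitting, and $t_Q(\psi)=|\tau(M,\psi)|^2$.
\end{lemma}
\begin{proof}
Write $h_f=[H,\Ga_f]$ and $h'_{f'}=[H',\Ga_{f'}]$. The vectors $h'_{f'}$ span the image of $P$. Fix $\psi\in Q^g$ and put $\delta=\delta_\psi$, $s=s(\psi)$. We compute $\|Ph_\delta\|^2$ in two ways.

First work in the double of $H$. Move $\Ga_\delta^\dagger$ into $H$, where it combines with $\Ga_\delta$ to give the Wilson function $|\delta|^2=\delta$. Lemmas \ref{l:proj} and \ref{l:double} give
\[
(\dim\C)^g\|Ph_\delta\|^2=\Delta^{g-1}\la\alpha_\C\sqcup\Ga_\delta\ra_H .
\]
If $\psi\notin\Hom(\pi,Q)$, this vanishes by Lemma \ref{l:twisted}. Since $[H',\emptyset]$ lies in the image of $P$, we then have $\tau_\B(M,\Ga_\delta)=0$. Every $\Rep(Q)$-colored graph $\Ga\subset M$ can be pushed into $H$. It follows that $\tau_\B(M,\Ga)$ depends only on the function $W_\Ga$ on $\Hom(\pi,Q)$. This proves the first assertion.

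Now let $\psi\in\Hom(\pi,Q)$. Its conjugacy class has $|Q|/s$ elements, so Lemma \ref{l:twisted} yields
\begin{equation}\label{e:first}
\|Ph_\delta\|^2=\frac{\Delta^{g-1}\,|Q|\dim\D}{(\dim\C)^g}\cdot\frac{t_Q(\psi)}s=(\dim\D)^{(1-g)/2}\,\frac{t_Q(\psi)}s .
\end{equation}

For the second computation, let $\psi'$ be the restriction of $\psi$ to $\pi_1H'$. It has the same image as $\psi$, so $s(\psi')=s$. By Lemma \ref{l:double} and \eqref{e:wilson}, applied to $H'$, the vectors $h'_{\delta_x}$ for distinct conjugacy classes $x$ form an orthogonal basis of the image of $P$. The same two formulas give
\[
\|h'_{\delta_{\psi'}}\|^2=\Delta^{g-1}|Q|^{-g}\cdot|Q|/s=(\dim\D)^{(g-1)/2}/s .
\]
On $\Hom(\pi,Q)$, the Wilson function of $\Ga_\delta\sqcup\Ga_{f'}^\dagger$ is $\overline{f'(\psi')}\,\delta$. By (Z2) and the first part of the proof,
\[
\la h_\delta,h'_{f'}\ra=\kappa\,\overline{f'(\psi')}\,\tau_\B(M,\Ga_\delta).
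\]
So $h_\delta$ is orthogonal to every vector of the basis except $h'_{\delta_{\psi'}}$, and
\[
\|Ph_\delta\|^2=\frac{|\tau_\B(M,\Ga_\delta)|^2}{\|h'_{\delta_{\psi'}}\|^2}=(\dim\D)^{(1-g)/2}\,\frac{|\tau(M,\psi)|^2}s .
\]
Comparison with \eqref{e:first} finishes the proof.
\end{proof}

The next lemma lets us dispense with the assumption that a minimal extension exists.

\begin{lemma}\label{l:good}
Let $G$ be a finite group, $o\in H^4(G,\mathbb C^\times)$ and $\ph\in\Hom(\pi,G)$. Then $\ph$ factors as $\pi\xrightarrow{\psi}Q\xrightarrow{q}G$ with $Q$ finite and $q^*o=0$.
\end{lemma}
\begin{proof}
See Section \ref{s:appendix}.
\end{proof}

Now let $\C=\D^G$, with obstruction class $o$. Given $\ph\in\Hom(\pi,G)$, choose a factorization as in Lemma \ref{l:good}. By Theorem \ref{t:gauge}, the category $\D^Q$ has a minimal modular extension. Choose one, and put $\tau(M,\ph)=\tau(M,\psi)$, as defined by \eqref{e:tau}.

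\begin{theorem}\label{t:bundles}
Let $\C$ be a unitary ribbon fusion category whose transparent objects have trivial twist, so that $\C\simeq\D^G$ with $\D$ modular. Then $|\tau(M,\ph)|$ is independent of all choices, and
\[
\TV_\C(M)=\frac1{|G|}\sum_{\ph\in\Hom(\pi_1M,G)}|\tau(M,\ph)|^2 .
\]
For the trivial homomorphism, $|\tau(M,\ph)|=|\tau_\D(M)|$.
\end{theorem}
\begin{proof}
By Lemmas \ref{l:term} and \ref{l:twisted},
\[
|\tau(M,\ph)|^2=t_Q(\psi)=t_G(\ph).
\]
The right side does not involve $Q$, $\psi$ or the extension, and the left side does not involve the Heegaard splitting. Theorem \ref{t:heegaard} and Lemma \ref{l:twisted}, applied to $G$ with $f=1$, give
\[
\TV_\C(M)=\frac{\dim\D}{\dim\C}\sum_\ph t_G(\ph)=\frac1{|G|}\sum_\ph|\tau(M,\ph)|^2 .
\]
If $\ph$ is trivial, we may take $Q=1$ and $\B=\D$.
\end{proof}

Thus $\TV_\C(M)\ge|\tau_\D(M)|^2/|G|$, with equality whenever $\pi_1M$ has no non-trivial homomorphism to $G$. This is the case, for example, if $M$ is an integral homology sphere and $G$ is solvable.

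When $\C$ contains a transparent fermion there is no modularization. Theorem \ref{t:squares} still applies, but we claim no decomposition by bundles in that case beyond Corollary \ref{c:pointed}.

\section{Appendix: Two proofs}\label{s:appendix}

\subsection*{Proof of Lemma \ref{l:twisted}}

By the coherence theorem of \cite{G2}, we may suppress the structure isomorphisms of the action. An object of $\C$ is an object $W\in\D$ with compatible isomorphisms $u_x\colon x(W)\to W$ for $x\in Q$. The forgetful functor to $\D$ is a ribbon functor, so diagrams may be evaluated in $\D$.

The group $Q$ acts on $\Hom_\D(\one,W)$ by $x\cdot v=u_x\circ x(v)$, and the invariants form $\Hom_\C(\one,W)$. The pair of coupons inserted at a disc is therefore
\[
\frac1{|Q|}\sum_{x\in Q}\sum_v(x\cdot v)\otimes v^*,
\]
where $v$ and $v^*$ now run over dual bases in $\D$. Hence
\[
\la\alpha_\C\sqcup\Ga_f\ra_H=|Q|^{-g}\sum_{x\in Q^g}E(x),
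\]
where $E(x)$ is the evaluation in $\D$ with $\sum_v(x_j\cdot v)\otimes v^*$ inserted at $b_j$. We identify $x$ with the flat bundle on $H$ whose holonomy across $b_j$ is $x_j$.

The colors of $\Ga_f$ become multiples of the unit object of $\D$, and $u_{x_j}$ acts on them through the given representations. So $\Ga_f$ splits off from the diagram, and $E(x)=f(x)E_0(x)$, where $E_0(x)$ is the evaluation of $\alpha_\C$ alone.

For $Y\in\Irr\D$ let $I(Y)=\bigoplus_{y\in Q}y(Y)$ be the induced object of $\C$. Its structure map $u_x$ sends the summand with index $y$ identically to the summand with index $xy$. The multiplicity of $X\in\Irr\C$ in $I(Y)$ is $\dim\Hom_\D(Y,X)$, so
\[
\Omega_\C=\sum_{Y\in\Irr\D}d_Y\,I(Y).
\]
We may therefore color $\alpha_i$ by $I(Y_i)$ and sum over $Y_i$ with weight $d_{Y_i}$.

The discs cut $\alpha_i$ into arcs. Decompose the color of each arc into its summands. A term vanishes unless the index is multiplied by $x_j^{\pm1}$ at every crossing of $b_j$, the sign being that of the crossing. After one turn around $\alpha_i$, the index has been multiplied by the holonomy of $x$ along $\alpha_i$. Thus $E_0(x)=0$ unless all these holonomies are trivial, that is, unless $x\in\Hom(\pi,Q)$.

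Suppose that $x\in\Hom(\pi,Q)$, and choose one arc on each $\alpha_i$. The index on this arc is arbitrary and determines the indices on the other arcs of $\alpha_i$. Changing it from $1$ to $y$ has the same effect as replacing $Y_i$ by $y(Y_i)$. This permutes $\Irr\D$ and preserves dimensions, so all $|Q|^g$ choices of indices contribute equally.

It follows that $E_0(x)=|Q|^g\dim\D\cdot t_Q(x)$, where
\[
t_Q(x)=\frac1{\dim\D}\sum_{Y_1,\dots,Y_g\in\Irr\D}d_{Y_1}\cdots d_{Y_g}\,F(x;Y_1,\dots,Y_g).
\]
Here $F$ is the value of the following diagram in $\D$. The chosen arc of $\alpha_i$ has color $Y_i$. The colors of the other arcs are obtained by applying the functors $x_j^{\pm1}$ at the crossings. The two sides of $b_j$ carry the coupons $\sum_vx_j(v)\otimes v^*$. This proves the stated formula.

Applying the autoequivalence $y\in Q$ to the whole diagram shows that $t_Q(yxy^{-1})=t_Q(x)$. Finally, the diagram involves only the functors by which the $x_j$ act. If the action is pulled back along $q$, it is the diagram defining $t_G(q\circ x)$. \qed

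\subsection*{Proof of Lemma \ref{l:good}}

By the prime decomposition theorem and the sphere theorem, $\pi$ is a free product of finitely many groups of three kinds: infinite cyclic groups, fundamental groups of closed aspherical 3-manifolds, and finite groups acting freely on a homotopy 3-sphere.

Each factor is of type $FP_\infty$ and has $H_4(-;\mathbb Z)=0$. For the first two kinds this holds for dimension reasons. For the third, the Tate cohomology has period $4$, so $H_4=\widehat H^{-5}=\widehat H^{-1}=0$. Hence $\pi$ is of type $FP_\infty$ and $H_4(\pi;\mathbb Z)=0$. Writing $\mu_\infty=\bigcup_n\mu_n$ for the group of roots of unity, we obtain
\[
\varinjlim_nH^4(\pi,\mu_n)=H^4(\pi,\mu_\infty)=\Hom(H_4(\pi;\mathbb Z),\mu_\infty)=0 .
\]

Since $G$ is finite, $o$ is the image of a class $o_n\in H^4(G,\mu_n)$ for some $n$. After replacing $n$ by a multiple, we may assume that $\ph^*o_n=0$ in $H^4(\pi,\mu_n)$.

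The fundamental group of a compact 3-manifold is good in the sense of Serre. This is a consequence of geometrization and the work of Agol and Wise; see \cite{AFW}. In particular, the map
\[
\varinjlim_QH^4(Q,\mu_n)\longrightarrow H^4(\pi,\mu_n)
\]
is an isomorphism, where $Q$ runs over the finite quotients of $\pi$. The quotients through which $\ph$ factors are cofinal. So on one of them the pull-back of $o_n$ is already zero, and then so is that of $o$. \qed

\end{document}
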